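\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{nota}[teo]{Notation}
\newtheorem{defi}[teo]{Definition}
\newtheorem{fact}[teo]{}
\newtheorem{ex}[teo]{Example}
\newtheorem{rem}[teo]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{VECTOR BUNDLES ON BALL QUOTIENTS WITHOUT INTERMEDIATE COHOMOLOGY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

By a theorem of Horrocks (see \cite{Ho}), the only vector bundles on a
projective space without intermediate cohomology are the sums of line
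bundles. On quadrics one must add the spinor bundles (see \cite{Kn}).
On almost all other arithmetically Cohen--Macaulay varieties the
classification problem is wild (see \cite{BGS}, \cite{FP}), and one asks
instead which Chern classes occur. Arrondo and Costa answered this, under
some generality assumptions, for three families of Fano threefolds (see
\cite{AC}).

On an arbitrary variety there may be no such bundles at all. Anghel has
recently proved that if a smooth complex surface $X$, with an ample and
spanned divisor $H$, has a nonzero bundle without intermediate
cohomology, then its degree is at least its signature:
\begin{equation}\label{ineq}
H^2\ \ge\ \sigma(X)=K_X^2-8\chi(\OO_X)
\end{equation}
(see \cite{An2}; for Ulrich bundles see \cite{An1}, which extends an
observation of Beauville, and \cite{Lo}). He found surfaces violating
(\ref{ineq}), and so gave a negative answer to the question of Eisenbud,
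Schreyer and Weyman on the existence of Ulrich bundles. Among them are
Hirzebruch's abelian covers of exponent $n\ge6$ of the quintic del Pezzo
surface. Equality holds in (\ref{ineq}) for $\PP^2$. To our knowledge, no
other surface with $H^2=\sigma$ was known to carry a bundle without
intermediate cohomology.

\vspace{4mm}

In this paper we show that infinitely many surfaces of general type do,
and that a form of Horrocks' theorem holds on them. They are quotients of
the complex ball, with $K_X=3H$. The first one is Hirzebruch's cover of
exponent five, a surface of degree $625$ in $\PP^{11}$. We prove that it
has Ulrich {\em line} bundles, and that so do all the surfaces in its
towers of Albanese covers (see Theorem~\ref{exist} and
Corollary~\ref{tower}). Hence (\ref{ineq}) is sharp for surfaces of
general type.

On these surfaces, the bundles without intermediate cohomology are
exactly the successive extensions of twists of certain unitary flat
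bundles (see Theorem~\ref{structure}, which is valid in any dimension).
In particular, the stable ones are given by representations of the
fundamental group. We then solve the problem of Arrondo and Costa in
every rank and with no generality assumption. The possible Chern classes
are numerically those of the sums $\OO(a_1)\oplus\dots\oplus\OO(a_r)$,
and a sequence $a_1\ge\dots\ge a_r$ comes from an indecomposable bundle
if and only if $a_i-a_{i+1}\le3$ for all $i$ (see Theorem~\ref{main}).

\vspace{4mm}

Section 2 collects the results that we quote. Section 3, which is the
core of the paper, constructs the line bundles by means of finite
Heisenberg groups. Section 4 treats arbitrary rank. Its structure theorem
comes from following Anghel's proof of (\ref{ineq}) in the case of
equality.

\section{Generalities}

We work over the complex numbers.

\begin{nota}\label{pair}
Throughout, $X$ is a smooth compact quotient of the complex ball of
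dimension $m\ge2$ by a torsion-free lattice, and $H$ is an ample and
spanned divisor with $K_X\sim(m+1)H$. We put $d=H^m$ and
$F(t)=F\otimes\OO_X(tH)$. We fix a finite morphism $p:X\to\PP^m$ with
$p^*\OO(1)=\OO_X(1)$; it has degree $d$. The slope of a torsion-free
sheaf $Q$ of rank $r$ is $\mu(Q)=c_1(Q)H^{m-1}/rd$, and stability refers
to this slope. A {\em flat bundle} will always mean the holomorphic
bundle of a unitary representation of $\pi_1(X)$. The flat line bundles
are the numerically trivial ones.
\end{nota}

\begin{defi}
A vector bundle $E$ on $X$ has {\em no intermediate cohomology} if
$H^i(E(t))=0$ for $0<i<m$ and all $t\in\ZZ$. It is {\em Ulrich} if
$E(-1),\dots,E(-m)$ have no cohomology at all. A flat bundle $F$ is
{\em admissible} if $F(m+1)$ is Ulrich.
\end{defi}

By Horrocks' theorem, $E$ has no intermediate cohomology if and only if
$p_*E$ is a sum of line bundles. It is Ulrich if and only if $p_*E$ is
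trivial (see \cite[Prop.~2.1]{ESW}).

\begin{fact}\label{RR}
Hirzebruch proportionality gives $c(X)=(1-H)^{m+1}$ in rational
cohomology, so that $\td(X)=e^{-(m+1)H}p^*\td(\PP^m)$. By
Grothendieck--Riemann--Roch,
\[ \ch\big(p_*Q(m+1)\big)=p_*\ch(Q). \]
Thus, if $Q$ has rank $r$, the sheaf $p_*Q(m+1)$ has rank $rd$, degree
$rd\,\mu(Q)$ and second Chern character $\ch_2(Q)H^{m-2}$.

For $m=2$ we have $K_X^2=9d$, $c_2(X)=3d$ and $\sigma(X)=d$, and a flat
bundle $F$ of rank $r$ has $\chi(F(t))=rd(t-1)(t-2)/2$. Since $H$ is
effective and $H^2(F(t))$ is dual to $H^0(F^*(3-t))$, the bundle $F$ is
admissible if and only if
\begin{equation}\label{adm}
H^0(F(2))=H^0(F^*(2))=0 .
\end{equation}
\end{fact}

\begin{fact}\label{Bog}
If $Q$ is a semistable torsion-free sheaf of rank $r$, Bogomolov's
inequality and the Hodge index theorem give
\[ 2\ch_2(Q)H^{m-2}\le rd\,\mu(Q)^2 \]
(see \cite{HL}). A stable bundle with $c_1H^{m-1}=\ch_2H^{m-2}=0$ is
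flat, and the flat bundle of an irreducible representation is stable
(see \cite{UY}, \cite{Ko}). If $F$ is flat, Nakano's vanishing theorem
gives $H^1(F(t))=0$ for $t>m+1$.
\end{fact}

\begin{fact}\label{theta}
We will use Mumford's commutator pairing (see \cite[\S23]{Mu}). Let a
finite abelian group $A$ act on an integral projective variety, and let
$L$ be a line bundle whose isomorphism class is $A$-invariant. Each
$a\in A$ lifts to $L$, uniquely up to a scalar. The commutator of lifts
of $a$ and $b$ is a scalar $e_L(a,b)$. The pairing $e_L$ is alternating
and bimultiplicative. It is multiplicative in $L$, it is compatible with
equivariant pull-back, and it is trivial when $L$ comes from an invariant
divisor. If $e_L(a,b)$ is a primitive fifth root of unity, then $5$
divides $h^0(L)$, because a commutator has determinant one.
\end{fact}

\section{Line bundles without intermediate cohomology}

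Our goal here is to produce admissible line bundles. We begin with the
two varieties involved in the construction. We write $\zeta=e^{2\pi i/5}$.

\begin{ex}\label{Fermat}
Let $C$ be the Fermat quintic $u^5+v^5+w^5=0$. It has genus $6$, and
$\omega_C=\OO_C(2)$. The automorphisms $a:u\mapsto\zeta u$ and
$b:v\mapsto\zeta v$ generate a group $(\ZZ/5)^2$, which makes $C$ the
maximal abelian cover of exponent five of $\PP^1$ branched at three
points. The action is free away from the fifteen points with $uvw=0$,
which we call {\em cusps}.

Put $P_j=(0:-\zeta^j:1)$ and $B=\sum_{j=0}^4jP_j$. Then $a(B)=B$, while
\[ b(B)-B=5P_0-\sum_jP_j=\operatorname{div}(h),\qquad h=(v+w)/u . \]
So the class of $\OO_C(B)$ is invariant. The commutator of the lifts of
$a$ and $b$ is $(a^*h/h)^{\pm1}=\zeta^{\mp1}$. Since $\OO_C(1)$ comes
from an invariant divisor, the degree-zero bundle $\OO_C(B)(-2)$ has the
same pairing. Taking its powers, we see that {\em every alternating
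pairing on $(\ZZ/5)^2$ is the pairing of an invariant line bundle of
degree zero on $C$.}
\end{ex}

\begin{ex}\label{Y}
The following surface is due to Hirzebruch \cite{Hi}, and its
polarization is the one considered in \cite{An1}. Let
$S=\overline M_{0,5}$ be the quintic del Pezzo surface. Its ten lines
$D_{ij}$ are indexed by the pairs in $\{1,\dots,5\}$, and two distinct
lines meet if and only if their pairs are disjoint. Let
$G=H_1(M_{0,5},\ZZ/5)\cong(\ZZ/5)^5$, let $\gamma_{ij}\in G$ be the loop
around $D_{ij}$, and let $\pi:Y\to S$ be the normal cover with group $G$.

Forgetting the $k$-th point defines a conic bundle
$S\to\overline M_{0,4}=\PP^1$. The four lines $D_{ik}$ are sections of
it. Its three singular fibres are the curves $D_{ab}+D_{cd}$ with
$\{a,b,c,d,k\}=\{1,\dots,5\}$. The induced surjection
\[ \varphi_k:G\to G_k=H_1(M_{0,4},\ZZ/5)\cong(\ZZ/5)^2 \]
kills the $\gamma_{ik}$, and sends both $\gamma_{ab}$ and $\gamma_{cd}$
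to the loop around the corresponding point of $\PP^1$. The conic bundle
lifts to a $\varphi_k$-equivariant morphism $f_k:Y\to C_k$, where $C_k$
is a copy of the Fermat quintic.

Applying $\varphi_a$ and $\varphi_c$, one sees that $\gamma_{ab}$ and
$\gamma_{cd}$ are independent. Hence $\pi$ has the local form
$(x,y)\mapsto(x^5,y^5)$ over the fifteen points where two lines meet.
Therefore $Y$ is smooth, and $\pi^*D_{ij}=5R_{ij}$ with $R_{ij}$ smooth.

Let $\Gamma$ be a component of $R_{ik}$. It is an abelian cover of
$D_{ik}$ of exponent five, branched at three points, and it dominates
$C_k$. So {\em $f_k$ maps $\Gamma$ isomorphically onto $C_k$}, and
$R_{ik}$ has $5^4/25=25$ components. By the projection formula,
\begin{equation}\label{inter}
\Gamma\cdot R_{ab}=5\,D_{ik}\cdot D_{ab}.
\end{equation}

A cyclic ordering of $\{1,\dots,5\}$ defines a {\em pentagon}, namely the
sum of the five $D_{ij}$ with $i,j$ consecutive. There are twelve
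pentagons. Each has degree one on every line, and so is anticanonical.
The difference of two of them is the divisor of a unit on $M_{0,5}$,
which has a fifth root on $Y$. Their reduced preimages are thus linearly
equivalent $G$-invariant divisors. We call their class $H$, so that
$5H\sim-\pi^*K_S$. The complement of a pentagon is a pentagon, whence
$2H\sim\sum R_{ij}$, and
\[ K_Y\sim\pi^*K_S+4\sum R_{ij}\sim3H,\qquad H^2=625,\qquad
H\cdot\Gamma=5 . \]
The Euler number of $Y$ is $2\cdot5^5-10\cdot5^4+15\cdot5^3=1875=K_Y^2/3$.
By Yau's theorem \cite{Ya}, $Y$ is a ball quotient.
\end{ex}

\begin{lem}\label{va}
The twelve sections of $\OO_Y(1)$ defined by the pentagons embed $Y$ in
$\PP^{11}$. In particular $(Y,H)$ is as in Notation~\ref{pair}.
\end{lem}

\begin{proof}
View $S$ as the plane blown up at four points. The pentagons are then
the products of a singular conic through these points with one of the
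four remaining lines joining two of them. So they span $H^0(-K_S)$.
Thus the twelve sections have no common zero, and their fifth powers
define $\pi$. It remains to separate points and tangent vectors in a
fibre of $\pi$.

Take $y\in Y$. We may assume that no line other than $D_{12}$ and
$D_{34}$ passes through $\pi(y)$. Four pentagons contain neither of these
two lines, and each of them omits a different one of
$D_{13},D_{14},D_{23},D_{24}$ and contains the other three. Add a
pentagon containing $D_{12}$ but not $D_{34}$, and one containing
$D_{34}$ but not $D_{12}$. Dividing by one of the first four sections, we
get five eigenfunctions of $G$ regular at $y$. Their characters are read
off from their orders along the $R_{ij}$, and so are independent. Those
which vanish at $y$ are local equations of the curves $R_{ij}$ through
$y$, and they separate the tangent vectors killed by $d\pi$. The
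characters of the others generate the dual of $G/\mathrm{Stab}(y)$, so
these separate the points of the orbit of $y$.
\end{proof}

We now define the line bundle. The three loops in $G_k$ add up to zero.
So there is a nonzero alternating $\ZZ/5$-valued form $\omega_k$ on $G_k$
such that
\[ \omega_k(\varphi_k\gamma_{pq},\varphi_k\gamma_{pr})=\sgn(k,s,p,q,r) \]
for every ordering $(s,p,q,r)$ of the indices other than $k$. Indeed, the
even permutations of these four indices permute the three loops
cyclically, and the odd ones reverse their cyclic order. By
Example~\ref{Fermat} there is an invariant line bundle $\tau_k$ of degree
zero on $C_k$ with pairing $\zeta^{k\omega_k}$. Put
\[ N=f_1^*\tau_1\otimes\dots\otimes f_5^*\tau_5 . \]
This is a flat line bundle with $G$-invariant class. For any ordering
$(a,b,p,q,r)$ of $\{1,\dots,5\}$, only $\tau_a$ and $\tau_b$ contribute
to $e_N(\gamma_{pq},\gamma_{pr})$, and we find
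\begin{equation}\label{eN}
e_N(\gamma_{pq},\gamma_{pr})=\zeta^{(a-b)\sgn(a,b,p,q,r)}\ne1 .
\end{equation}

\begin{lem}\label{acyclic}
Let $\Gamma$ be a component of some $R_{ab}$, and let $\Delta$ be a
$G$-invariant divisor with $\Delta\cdot\Gamma=5$. Then
$N^{\pm1}(\Delta)|_\Gamma$ has no cohomology.
\end{lem}

\begin{proof}
The lines $D_{pq}$ and $D_{pr}$ meet $D_{ab}$. So each of $\gamma_{pq}$
and $\gamma_{pr}$ fixes a point of $\Gamma$, and therefore preserves
$\Gamma$. By (\ref{eN}) and \ref{theta}, $h^0$ is a multiple of $5$. The
bundle has degree $5=g(\Gamma)-1$, so $h^0=h^1$, and Clifford's theorem
gives $h^0\le3$. Hence $h^0=h^1=0$.
\end{proof}

\begin{teo}\label{exist}
For general $\alpha\in\Pic^0(C_1)$, the flat line bundle
$N\otimes f_1^*\alpha$ is admissible. Hence the surface
$Y\subset\PP^{11}$, whose degree and signature are both $625$, carries
Ulrich line bundles.
\end{teo}

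\begin{proof}
Write $f=f_1$ and $C=C_1$, and let $M$ be either $N(2)$ or $N^{-1}(2)$.
We will show that $f_*M$ is a direct sum of line bundles of degree at
most $5$. Since $C$ has genus $6$, a general twist of degree zero of such
a sum has no sections. This gives (\ref{adm}).

\medskip
\noindent{\em Claim 1: For $i=2,3$, the restriction map
$f_*M\to f_*(M|_{R_{1i}})$ is injective, and it is an isomorphism near
the cusps.}

Let $F_0$ be the fibre of $f$ over a cusp. It lies over a singular conic
$D_{ab}+D_{cd}$, and we may assume $i\in\{a,b\}$. It is reduced, because
$C\to\PP^1$ has ramification index five at the cusp. So $F_0=F'+F''$,
where $F'$ is a disjoint union of components of $R_{ab}$ and $F''$ is a
disjoint union of components of $R_{cd}$. There is an exact sequence
\[ 0\to M(-R_{1i}-R_{cd})|_{F'}\to M(-R_{1i})|_{F_0}\to
M(-R_{1i})|_{F''}\to0 . \]
The bundle $M$ has degree $10$ on every component, and $D_{1i}$ meets
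$D_{cd}$ but not $D_{ab}$. By (\ref{inter}), the two outer terms have
degree $5$ on every component. By Lemma~\ref{acyclic} they have no
cohomology. So all the direct images of $M(-R_{1i})$ vanish near the
cusps. The sheaf $f_*M(-R_{1i})$ is torsion-free, hence it is zero, and
the claim follows.

\medskip
Let $G'=\ker\varphi_1$, a group of order $125$. Since $f$ is injective on
each component of $R_{1i}$, an element of $G'$ preserving a component
fixes it pointwise, and so lies in $\langle\gamma_{1i}\rangle$. Thus $G'$
permutes the $25$ components transitively. Consequently
\[ f_*(M|_{R_{1i}})\cong A_i^{\oplus25}, \]
where $A_i$ is the line bundle of degree $10$ on $C$ obtained by
restricting $M$ to any one component.

\medskip
\noindent{\em Claim 2: $A_2$ and $A_3$ are not isomorphic.}

Let $p,q,r$ be the indices other than $1$ and $i$. The elements
$\gamma_{pq}$ and $\gamma_{pr}$ preserve each component of $R_{1i}$, and
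their images generate $G_1$. So the class of $A_i$ is $G_1$-invariant. By
(\ref{eN}) its pairing is $\zeta^{\pm(1-i)\omega_1}$, where the sign
depends only on the choice of $M$. These pairings are different for
$i=2$ and $i=3$.

\medskip
We can now decompose $f_*M$. By (\ref{eN}) we have
$e_M(\gamma_{12},\gamma_{13})\ne1$. So the restriction of $e_M$ to
$G'\cong(\ZZ/5)^3$ has a radical of order five. Let $\Lambda$ be the
subgroup generated by this radical and $\gamma_{13}$. It is isotropic, it
has order $25$, and it does not contain $\gamma_{12}$. Being isotropic,
its action lifts to $M$, and we get a decomposition into eigensheaves
\[ f_*M=\bigoplus_{\chi}M_\chi, \]
indexed by the characters of $\Lambda$. Since $\Lambda$ permutes the
components of $R_{12}$ simply transitively, each eigensheaf of
$f_*(M|_{R_{12}})$ is isomorphic to $A_2$. By Claim 1,
\[ M_\chi\cong A_2(-Z_\chi), \]
where $Z_\chi$, the zero divisor of the restriction map, contains no
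cusp.

The divisor $Z_\chi$ is not zero. Otherwise Claim 1 for $i=3$ would give
a nonzero map $A_2\to A_3$ between line bundles of the same degree,
contrary to Claim 2.

Finally, the orthogonal $\Lambda^\perp\subset G$ has order at least
$125$. It is different from $G'$, since it does not contain
$\gamma_{12}$. Take $g\in\Lambda^\perp\setminus G'$. A lift of $g$ to $M$
commutes with $\Lambda$, so it preserves the eigensheaves of $f_*M$ and
of $f_*(M|_{R_{12}})$. Hence $Z_\chi$ is invariant under $\varphi_1(g)$,
which has order five and acts freely away from the cusps. It follows that
$\deg Z_\chi\ge5$, and so $\deg M_\chi\le5$.
\end{proof}

Let us call a finite \'etale cover $q:X'\to X$ an {\em Albanese cover} if
it is the Galois cover attached to a finite quotient of
$H_1(X,\ZZ)/\text{torsion}$. Let $\mathcal T$ be the class of surfaces
obtained from $Y$ by finitely many successive Albanese covers, each
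polarized by the pull-back of $H$. Since $b_1(Y)>0$, their degrees are
unbounded.

\begin{cor}\label{tower}
Every $X\in\mathcal T$ has $H^2=\sigma(X)$ and carries Ulrich line
bundles.
\end{cor}

\begin{proof}
The equality is part of \ref{RR}. Suppose that $L$ is an admissible line
bundle on $X$, and let $q:X'\to X$ be an Albanese cover. Then
$q_*\OO_{X'}=\bigoplus\eta_j$ with $\eta_j\in\Pic^0(X)$. The
$\beta\in\Pic^0(X)$ for which $L\otimes\beta$ is admissible form a
nonempty Zariski open set. So for general $\beta$ all the
$L\otimes\beta\otimes\eta_j$ are admissible, and then so is
$q^*(L\otimes\beta)$. We conclude by induction from Theorem~\ref{exist}.
\end{proof}

\section{Bundles of arbitrary rank without intermediate cohomology}

We first construct two series of bundles of any rank, and then prove that
they account for all the possible invariants.

\medskip
\noindent{\bf Convention:} We keep the notation $f:Y\to C$ for $f_1$. We
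say that a bundle $E$ of rank $r$ on $X$ has {\em type}
$(a_1,\dots,a_r)$, with $a_1\ge\dots\ge a_r$, if
\[ p_*E(m+1)\cong\bigoplus_{i=1}^r\OO_{\PP^m}(a_i)^{\oplus d}. \]
Such a bundle has no intermediate cohomology. If $F$ is admissible, then
$F(a)$ has type $(a,\dots,a)$. The type of an extension is the union of
the types of its two ends, since extensions of split bundles on $\PP^m$
are trivial.

\begin{lem}\label{H1}
We have $H^1(C,f_*\OO_Y(k))\ne0$ for $k=1,2,3$.
\end{lem}

\begin{proof}
Let $\Gamma\cong C$ be a component of $R_{12}$. A pentagon not containing
$D_{12}$ cuts on $\Gamma$ the five cusps of one coordinate line, so that
$\OO_Y(1)|_\Gamma=\OO_C(1)$. For $k=1,2$, restriction to $\Gamma$ gives a
nonzero map $f_*\OO_Y(k)\to\OO_C(k)\subset\omega_C$, and Serre duality
applies.

Let $k=3$. The fibres of $f$ are connected, since $f$ has a section. So
$R^1f_*\omega_Y=\omega_C$, and the Leray spectral sequence gives
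$h^1(C,f_*\omega_Y)=h^0(\Omega^1_Y)-6$. This is positive, because the
$1$-forms pulled back from $C_2$ are nonzero on a general fibre of $f$.
\end{proof}

\begin{ex}\label{stable}
Let $X\in\mathcal T$, and let $L$ be an admissible line bundle on $X$.
Let $g:X\to C'$ be the Stein factorization of $X\to Y\to C$, so that
$g(C')\ge6$. The trivial bundle of rank $r$ on $C'$ is a specialization
of stable bundles. So, for a general stable bundle $W$ of rank $r$ and
degree zero, $L\otimes g^*W(3)$ is Ulrich. By \cite{NS}, $W$ comes from
an irreducible unitary representation, and $\pi_1(X)\to\pi_1(C')$ is
onto. Hence $L\otimes g^*W$ is admissible and stable. These bundles
depend on at least $5r^2+1$ parameters.
\end{ex}

\begin{ex}\label{indec}
Let $X$ and $L$ be as above, and let $q:X\to Y$ be the covering map. Take
integers $a_1\ge\dots\ge a_r$ with $a_i-a_{i+1}\le3$. Choose
$\alpha_1,\dots,\alpha_r\in\Pic^0(C)$, general subject to
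$\alpha_i=\alpha_{i+1}$ whenever $a_i>a_{i+1}$. Put
$B_i=f^*\alpha_i(a_i)$ and $L_i=L\otimes q^*B_i$. Then every $L_i(-a_i)$
is admissible, and $\operatorname{Hom}(L_i,L_j)=0$ for $i<j$.

For each $i<r$ there is a nonzero class
\[ \xi_i\in H^1\big(C,f_*(B_i\otimes B_{i+1}^{-1})\big)\subset
\operatorname{Ext}^1(B_{i+1},B_i). \]
This follows from Lemma~\ref{H1} if $a_i>a_{i+1}$, and from Riemann--Roch
on $C$ if $a_i=a_{i+1}$. Cover $C$ by two affine open sets. Glue two
copies of $\bigoplus B_i$ over their preimages by an upper triangular
unipotent matrix whose superdiagonal entries represent the $\xi_i$. As
there are only two open sets, there is no cocycle condition. Pull the
result back to $X$ and tensor it with $L$. We obtain a bundle $E$ of type
$(a_1,\dots,a_r)$, with a filtration such that $E_i/E_{i-1}=L_i$. None of
the extensions $E_{i+1}/E_{i-1}$ splits, since $q^*$ is injective on
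cohomology.

An endomorphism of $E$ preserves the filtration and acts on each $L_i$ by
a scalar. Consecutive scalars agree, because the extensions do not split.
So every endomorphism is a scalar plus a nilpotent, and $E$ is
indecomposable.
\end{ex}

We come to the analogue of Horrocks' theorem. The comparison of the two
filtrations in its proof is due to Anghel (see \cite[\S2]{An2}).

\begin{teo}\label{structure}
Let $(X,H)$ be as in Notation~\ref{pair}. A vector bundle $E$ on $X$ has
no intermediate cohomology if and only if it has a filtration by
subbundles with successive quotients
\[ F_1(t_1),\ F_2(t_2),\ \dots,\ F_l(t_l),\qquad t_1\ge\dots\ge t_l, \]
where the $F_i$ are admissible flat bundles of irreducible
representations of $\pi_1(X)$. In particular, the stable bundles without
intermediate cohomology are exactly the twists of such flat bundles.
\end{teo}

\begin{proof}
The condition is clearly sufficient. Conversely, write
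$p_*E(m+1)=\bigoplus_{j=1}^n\OO(b_j)$ with $b_1\ge\dots\ge b_n$. Let
$E_1\subset\dots\subset E_s=E$ be the Harder--Narasimhan filtration, with
quotients $Q_i$ of ranks $r_i$ and slopes $\mu_1>\dots>\mu_s$. Let
$x_1\ge\dots\ge x_n$ be the sequence in which each $\mu_i$ appears $r_id$
times. By \ref{RR} and \ref{Bog},
\begin{equation}\label{squares}
\sum_jb_j^2=2\ch_2(E)H^{m-2}=\sum_i2\ch_2(Q_i)H^{m-2}\le\sum_jx_j^2 .
\end{equation}
Put $k_i=(r_1+\dots+r_i)d$ and $S_i=\sum_{j\le k_i}(b_j-x_j)$. The
subsheaf $p_*E_i(m+1)$ has rank $k_i$ and degree $\sum_{j\le k_i}x_j$.
Its determinant maps nontrivially to $\bigwedge^{k_i}\bigoplus\OO(b_j)$,
so $S_i\ge0$. Moreover $S_s=0$. Summing by parts,
\[ \sum_jx_j(b_j-x_j)=\sum_{i<s}(\mu_i-\mu_{i+1})S_i\ge0 . \]
Together with (\ref{squares}) this gives
\[ \sum_j(b_j-x_j)^2=\sum_jb_j^2-\sum_jx_j^2-2\sum_jx_j(b_j-x_j)\le0 . \]
Hence $b_j=x_j$ for all $j$, and in particular the $\mu_i$ are integers.

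The determinant of $p_*E_i(m+1)$ is now $\OO(b_1+\dots+b_{k_i})$, and
$b_{k_i}>b_{k_i+1}$ for $i<s$. So only one Pl\"ucker coordinate of this
subsheaf can be nonzero. Being saturated, the subsheaf equals
$\bigoplus_{j\le k_i}\OO(b_j)$. Therefore $F=Q_i(-\mu_i)$ is a semistable
sheaf of slope zero such that $p_*F(m+1)$ is trivial.

Let $F'\subset F$ be a saturated stable subsheaf of slope zero. Then
$p_*F'(m+1)$ is a saturated subsheaf of degree zero of a trivial bundle.
Its Pl\"ucker coordinates are constant, so it is a trivial summand. By
induction on the rank, $F$ has a filtration whose quotients $F''$ are
stable, with $p_*F''(m+1)$ trivial. Each $F''$ is then maximal
Cohen--Macaulay, hence locally free. By \ref{RR} it has
$c_1H^{m-1}=\ch_2H^{m-2}=0$. By \ref{Bog} it is flat, and it is
admissible because $F''(m+1)$ is Ulrich. Its representation is
irreducible, since it is stable.
\end{proof}

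We can now determine the invariants in every rank.

\begin{teo}\label{main}
Let $X\in\mathcal T$, for instance $X=Y$. Every vector bundle $E$ of rank
$r$ on $X$ without intermediate cohomology has a type $(a_1,\dots,a_r)$,
and then
\[ c_1(E)\equiv\sum_ia_iH,\qquad c_2(E)=d\sum_{i<j}a_ia_j,\qquad
h^0(E(t))=d\sum_{a_i+t\ge3}\binom{a_i+t-1}{2}, \]
where $\equiv$ denotes numerical equivalence. Moreover, given integers
$a_1\ge\dots\ge a_r$:
\begin{itemize}
\item[(i)] there is always a bundle of this type;
\item[(ii)] there is an indecomposable one if and only if
$a_i-a_{i+1}\le3$ for all $i$;
\item[(iii)] there is a stable one if and only if $a_1=\dots=a_r$.
\end{itemize}
\end{teo}

\begin{proof}
In the filtration of Theorem~\ref{structure}, repeat each $t_i$ as many
times as the rank of $F_i$. The resulting sequence is the type of $E$.
The formulas for the Chern classes hold because flat bundles have trivial
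rational Chern classes. The formula for $h^0$ is computed on $\PP^2$.

For (i), take $\bigoplus L(a_i)$, with $L$ an admissible line bundle from
Corollary~\ref{tower}.

For (ii), existence is Example~\ref{indec}. Suppose that
$a_i-a_{i+1}\ge4$ for some $i$, and let $E'$ be the step of rank $i$ in
the filtration of $E$. The bundle $E'\otimes(E/E')^*$ is filtered by
bundles $F(t)$ with $F$ flat and $t\ge4$. By \ref{Bog} we get
$\operatorname{Ext}^1(E/E',E')=0$, so $E$ decomposes.

For (iii), the filtration of a stable bundle has only one step. Existence
follows by twisting the bundles of Example~\ref{stable}.
\end{proof}

\begin{rem}
Theorem~\ref{structure} says that the only way in which Horrocks' theorem
can fail on $X$ is through the fundamental group and through extensions.
Both really occur on the surfaces of $\mathcal T$, by
Examples~\ref{stable} and \ref{indec}. The first example also shows that
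these surfaces are of wild representation type, so that no list of
isomorphism classes can be expected. Note that $\OO_X$ itself is not
admissible.
\end{rem}

\begin{rem}
In any dimension, the same proofs show that a bundle without intermediate
cohomology on $X$ has a type, and that consecutive entries of the type
differ by at most $m+1$ if the bundle is indecomposable. What we have not
proved in general is existence. The argument of Theorem~\ref{exist}
depends on the five fibrations of $Y$. We do not know whether every pair
as in Notation~\ref{pair} has an admissible flat bundle, nor whether any
does when $m\ge3$.
\end{rem}

\end{document}
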